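\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\Rep}{\mathcal Rep_+}
\newcommand{\Aug}{\mathcal Aug_+}
\newcommand{\Sh}{\mathcal Sh}
\newcommand{\Loc}{\mathcal Loc}
\newcommand{\src}{\mathsf s}
\newcommand{\tar}{\mathsf t}

\title[Representations are sheaves in cosphere bundles]{Representations are sheaves for Legendrian graphs in cosphere bundles of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

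\begin{document}

\begin{abstract}
An, Bae and Su proved that the augmentation category of a Legendrian graph in $J^1\RR$ is equivalent to a category of microlocal rank one sheaves on the plane. We extend this correspondence to the whole cosphere bundle of every oriented surface of finite type other than the sphere, to all ranks, and to all commutative coefficient rings. The Chekanov--Eliashberg DGA is defined by counting polygons in the space of geodesics, and in general has infinitely many Reeb chords. Its representation category is equivalent to the category of all sheaves on the surface with micro-support in the graph, modulo local systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Legendrian $\Lambda$ in a cosphere bundle $S^*M$ has invariants of two kinds. The first is the category $\Sh_\Lambda(M)$ of sheaves whose micro-support at infinity lies in $\Lambda$ \cite{GKS,STZ}. The second is the Chekanov--Eliashberg DGA, generated by the Reeb chords of $\Lambda$, together with its representations. For links in $J^1\RR$, which is one half of $S^*\RR^2$, the two were compared by Ng, Rutherford, Shende, Sivek and Zaslow. An, Bae and Su extended the comparison to graphs, using the DGA of \cite{AB}.

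\begin{theorem}[\cite{NRSSZ,ABS}]\label{thm:ABS}
Let $\Lambda\subset J^1\RR$ be a (bordered) Legendrian graph with a Maslov potential, and let $\KK$ be a field. Then $\Aug(\Lambda;\KK)$ is $A_\infty$-equivalent to the category $\mathcal C_1(\Lambda;\KK)$ of sheaves of microlocal rank one with micro-support in $\Lambda$ and acyclic stalks for $z\ll0$.
\end{theorem}

The motivation in \cite{ABS} is that the micro-support of a constructible sheaf is typically a graph. Theorem~\ref{thm:ABS} reaches only some of these sheaves. The base must be planar, the micro-support must lie in half of the cosphere bundle, and the rank must be one. In particular, both categories are empty as soon as $\Lambda$ has a trivalent vertex. We remove these restrictions.

The Reeb flow will be the geodesic flow of an \emph{admissible} metric (Definition~\ref{def:adm}). Hyperbolic metrics are admissible, and so are generic metrics near a flat one on the torus. Thus every oriented surface of finite type, except the sphere, occurs as $\Sigma$ in the following theorem.

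\begin{theorem}[Lemma~\ref{lem:finite} and Theorem~\ref{thm:main}]\label{thm:intro}
Let $\Sigma$ be a closed oriented surface with an admissible metric, or any covering space of one. Let $\Lambda\subset S^*\Sigma$ be a generic Legendrian graph with a Maslov potential, and let $\KK$ be a commutative ring. Counting polygons in the space of geodesics gives a well-defined DGA $A(\Lambda)$, and its representation category admits an $A_\infty$-equivalence
\[
\Rep(\Lambda;\KK)\xrightarrow{\ \sim\ }\Sh_\Lambda(\Sigma;\KK)/\Loc(\Sigma;\KK).
\]
The complex that a representation places on an edge corresponds to the microstalk along that edge. In particular, $\Aug(\Lambda;\KK)$ is equivalent to the full subcategory of objects of microlocal rank one.
\end{theorem}

The sheaves here have arbitrary complexes as stalks, and $\Loc$ denotes the locally constant ones. The quotient replaces the condition at $z\ll0$. We show in Section~\ref{sec:example} that neither the quotient nor the infinite stalks can be dispensed with. Taking $\Sigma$ to be a plane gives the following.

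\begin{corollary}\label{cor:plane}
For a Legendrian graph $\Lambda\subset J^1\RR$ and any commutative ring $\KK$, the category $\Rep(\Lambda;\KK)$ of the DGA of \cite{AB} is equivalent to the category of all compactly supported sheaves on $\RR^2$ with micro-support in $\Lambda$.
\end{corollary}

The rank one part of the corollary, over a field, corresponds to the non-bordered case of Theorem~\ref{thm:ABS}. We do not treat borders. Nor do we treat the sphere, whose contractible closed geodesics would require a different DGA.

Higher rank representations of links in $J^1\RR$ were studied by Chantraine, Ng and Sivek \cite{CNS}, who also observed that the correspondence fails in cosphere bundles if it is stated literally. Sheaves modulo local systems appear in Gao's work on knot conormals \cite{Gao}. Rutherford and Sullivan \cite{RuS} construct sheaves from augmentations of surfaces in one-jet spaces. Recently Liu \cite{Liu} proved a Morita equivalence between a contact Fukaya category of a one-jet space and a sheaf category, with an application to representations over finite fields. On the analytic side, the surgery isomorphism of Asplund and Ekholm \cite{AE} and the theorem of Ganatra, Pardon and Shende \cite{GPS} together give an analogue of Theorem~\ref{thm:intro}. Their algebra counts anchored holomorphic disks in an auxiliary Weinstein manifold. We know of no comparison of that algebra with a polygon count in $S^*\Sigma$, and we use no holomorphic curves.

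The proofs of Theorem~\ref{thm:ABS} cut the front into finitely many vertical strips. This is not available here, since the lift of $\Lambda$ to the universal cover is non-compact and its chords can be dense. Instead we probe representations by small test curves, and control the long chords by the action filtration. The use of a triangulation, and of morphisms in degree zero to obtain a functor on its poset, follows \cite{Nad,GPS,Liu}. Our eyes play the part of the linking disks of \cite{GPS,Kuo,Liu}. The analysis of thin polygons is the one used for parallel copies in \cite{Mis,NRSSZ}.

\subsection*{Organization}
Section~\ref{sec:setup} defines the DGA. Section~\ref{sec:rep} defines the representation category and develops the test curves. Section~\ref{sec:sheaf} recalls the sheaf category and shows that both categories are invariant under a local move, which makes any graph polygonal. In Section~\ref{sec:main} we prove the theorem for the conormal graph of a triangulation, deduce the general case, and give an example.

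\section{Setup}\label{sec:setup}

\subsection{Legendrian graphs in cosphere bundles}
Let $\Sigma_0$ be a closed connected oriented Riemannian surface with universal cover $X$.

\begin{definition}\label{def:adm}
The metric is \emph{admissible} if it has countably many closed geodesics and there is $c>0$ such that $d(\gamma(s),\gamma(t))\ge c|s-t|$ for all unit speed geodesics $\gamma$ of $X$.
\end{definition}

Hyperbolic metrics are admissible. On the torus, take a metric $C^\infty$-close to a flat one with all closed geodesics nondegenerate; such metrics are dense \cite{Ano}. By the KAM theorem \cite[Appendix 8]{Arn}, invariant tori with finitely many prescribed Diophantine slopes persist. They confine the direction of each geodesic to a sector of angle less than $\pi/2$, so the metric is admissible.

Fix an admissible metric and a subgroup $\Gamma\subset\pi_1\Sigma_0$, and put $\Sigma=X/\Gamma$. Let $V=S^*X$, with its canonical contact form $\alpha$ and Reeb flow $\phi^t$. The flow is free and proper. Hence its orbit space $P$, the space of geodesics, is an open cylinder with area form $d\alpha$, and $V\cong P\times\RR$ is its contactization.

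A \emph{Legendrian graph} has smooth Legendrian edges, no isolated vertices, and distinct tangent rays at each vertex. Graphs in $S^*\Sigma_0$ and $S^*\Sigma$ are finite, and we identify them with their preimages in $V$ when convenient. A graph in $V$ is \emph{generic} if the only multiple points of its projection to $P$ are transverse double points away from the vertices. A graph in $S^*\Sigma_0$ is generic if its preimage is. A graph in $S^*\Sigma$ is generic if it maps injectively onto a generic graph in $S^*\Sigma_0$. Since there are countably many closed orbits, a generic small contact isotopy makes any graph generic.

All graphs in $V$ below are generic. They are subgraphs of the preimage of a generic graph in $S^*\Sigma_0$, possibly with finitely many compact arcs added.

The tangent lines of the fibres trivialize the circle bundle of lines in $\ker\alpha$. Its fibrewise universal cover descends to $P$. A \emph{Maslov potential} is a continuous lift $\theta$ of the tangent line along each edge. In local coordinates on $P$ we regard $\theta$ as a clockwise angle, measured in units of $\pi$.

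Let $B\subset X$ be a small convex ball. By admissibility a geodesic leaves $B$ at most once. Record the exit point $x\in\partial B$, minus the tangential momentum $y$ at that point, and the time $z$ since exit. These are coordinates
\[
(x,y,z)\in J^1S^1,\qquad |y|<1,\qquad \alpha=dz-y\,dx
\]
on the preimage of an essential annulus in $P$. We call them a \emph{chart}. If $C\subset\operatorname{int}B$ is a point, a geodesic segment or a geodesic triangle, its outward unit conormal $N^*C$ is the one-jet of the $C^1$ function $-d(\cdot,C)|_{\partial B}$. One-jets in a chart get the potential obtained from that of the fibres by rotating through non-vertical lines.

\subsection{Chekanov--Eliashberg DGAs}
We use the composable version of the DGA of \cite{AB}. For a graph $G\subset V$, it is the DG category $A(G)$ whose objects are the edges, freely generated over $\KK$ by the following morphisms $g\colon\src(g)\to\tar(g)$.
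\begin{itemize}
\item Each Reeb chord $c$ is a generator, from the edge of its lower end to that of its upper end. We write $\ell(c)$ for its length. Its degree is $|c|=\lfloor\theta_{\tar(c)}-\theta_{\src(c)}\rfloor$.
\item At each vertex, each counterclockwise rotation $v$ by an angle $\pi\vartheta>0$ from one half-edge to another, or to itself, is a generator. It has length $0$ and degree $|v|=\theta_{\tar(v)}-\theta_{\src(v)}+\vartheta-1$.
\end{itemize}
Products are compositions. The differential of a vertex generator is
\begin{equation}\label{eq:vertex}
\partial v=\delta_v+\sum(-1)^{|v_1|-1}v_1v_2 .
\end{equation}
The sum is over all ways of cutting $v$ into two rotations, and $\delta_v$ is the identity if $\vartheta=2$ and zero otherwise.

The differential of a chord $c$ counts immersed polygons in $P$ with a convex positive corner at $c$. The other corners are convex negative corners at chords, or corners of any angle at vertices, and each passage through a vertex counts as a corner. A polygon contributes the word $g_1\cdots g_n$ of its other corners, read counterclockwise from $c$. Its sign is given by the usual rule: at each chord of even degree, the two quadrants on one chosen side of the lower strand have sign $-1$, and all other corners have sign $+1$.

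For $\Lambda\subset S^*\Sigma$, we make these choices $\Gamma$-invariantly and define $A(\Lambda)$ as the quotient by $\Gamma$. It is generated by the chords and vertex rotations of $\Lambda$ itself.

\begin{lemma}\label{lem:finite}
Each chord $c$ is the positive corner of finitely many polygons, and $\partial^2=0$. The boundaries of these polygons lie in a compact set that can be chosen uniformly under small perturbations of the added arcs.
\end{lemma}
\begin{proof}
Let $L>\ell(c)$. By Stokes' theorem the area of a polygon is $\ell(c)-\sum\ell(g_i)$. So the area is less than $L$, and the number of corners at chords is bounded. Suppose that an embedded arc in the domain joins two boundary points $p,p'$. Apply Stokes' theorem to the piece that does not contain the positive corner. It shows that the Legendrian lift of the arc starting at $p\in G$ ends within Reeb distance $L$ of $p'\in G$.

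Mark a point in each edge that is not an end of a chord. Around it choose a flow box $R\times[-L-1,L+1]$ that meets $G$ only in an arc bisecting the small rectangle $R$. We take the boxes disjoint and, with finitely many exceptions, translates of finitely many boxes.

Whenever the boundary of a polygon passes a marked point, the polygon contains the adjacent half of $R$. Otherwise a short transversal would return to the boundary, and the first paragraph would give a second strand in the box. For the same reason, the half-rectangles of different passages are disjoint in the domain. The area therefore bounds the number of passages. Using only the boxes that miss the added arcs gives the uniform statement.

It follows that $\partial c$ and $\partial^2c$ can be computed in a finite subgraph of the lift of $G$ to the universal cover of $V$. This subgraph projects into a disk, so by Moser's theorem it lies in a region strictly contactomorphic to a region of standard $\RR^3$. For a finite graph in $\RR^3$ with regular projection, the differential is a finite sum and squares to zero by \cite[Theorem A]{AB}.
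\end{proof}

The algebra is semi-free: order the vertex generators by angle, and then the chords by length.

Changing the potential on an edge only shifts the corresponding object. To check the signs, orient each edge by the parity of its potential. For a term $g_1\cdots g_n$ of a differential, let $\epsilon_0\in\ZZ/2$ record whether the first boundary arc disagrees with this orientation, and put $\epsilon_i=\epsilon_{i-1}+|g_i|$. After the signs of some generators are changed, the sign of the term is $-1$ to the power
\[
\epsilon_0\epsilon_1+\dots+\epsilon_{n-1}\epsilon_n+\epsilon_n\epsilon_0+\epsilon_n,
\]
and this also holds in \eqref{eq:vertex}. Reversing an edge changes the exponent by a sum of terms that each depend on a single generator. These are absorbed by rescaling the generators and by the sign of the shift.

\section{Representation categories}\label{sec:rep}

\subsection{Definition and first properties}
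A \emph{representation} $M$ consists of a semi-free complex of $\KK$-modules $M_e$ for each edge, and maps $\rho(g)\colon M_{\src(g)}\to M_{\tar(g)}$ of degree $-|g|$ with $[d,\rho(g)]=\rho(\partial g)$. Put
\begin{equation}\label{eq:hom}
\Hom_+(M,N)=\prod_e\Hom(M_e,N_e)\times\prod_g\Hom(M_{\src(g)},N_{\tar(g)})[-|g|-1].
\end{equation}
Given $M_1,\dots,M_m$, perturb the differential of $\bigoplus M_i$ and its operators $\rho(g)$ by the components of elements $\xi^{ij}\in\Hom^1_+(M_i,M_j)$, $i<j$. The condition that the result be a representation has the form $\sum_km_k(\xi,\dots,\xi)=0$. This defines the operations $m_k$ on elements of degree one, and by shifting objects on all elements.

Concretely, $m_k$ replaces $k$ letters of a word in $\partial g$ by its inputs and applies $\rho$ to the remaining letters. In addition, $m_1$ and $m_2$ contain the differentials of the $M_e$ and the compositions with the edge components. These operations are dual to the matrix formula
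\[
\partial Y_e=Y_e^2,\qquad \partial\Phi(g)=\Phi(\partial g)+Y_{\tar(g)}\Phi(g)-(-1)^{|g|}\Phi(g)Y_{\src(g)}
\]
by which the DGA of $m$ parallel copies is computed in \cite{NRSSZ,CNS,ABS}. In $S^*\Sigma$ no single push-off is small with respect to all chords, so we take the formula as the definition.

We obtain a strictly unital $A_\infty$-category $\Rep(G)=\Rep(G;\KK)$. The \emph{augmentation category} $\Aug(G)$ is the full subcategory where every $M_e$ is $\KK$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\Rep(G)$ is equivalent to the DG derived category of left $A(G)$-modules.
\item If $M'_e\simeq M_e$ for all $e$, then $M$ is isomorphic to a representation on the complexes $M'_e$.
\item Inserting a bivalent vertex does not change $\Rep(G)$.
\item For a subgraph $G'\subset G$, extension by zero identifies $\Rep(G')$ with the full subcategory of representations that are acyclic on the other edges.
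\item At a vertex, it is impossible that exactly one half-edge carries a non-acyclic complex. If all but two carry acyclic complexes, these two are isomorphic up to shift.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Q$ be the span of the generators. With tensor products over the idempotents, the cone $\mathbf RM$ of $A\otimes Q\otimes M\to A\otimes M$ is a semi-free resolution of $M$, and $\Hom_+(M,N)=\Hom_A(\mathbf RM,N)$. Strict module maps form a DG subcategory of $\Rep(G)$. Its inclusion is a quasi-isomorphism on morphisms from semi-free modules. The map $\mathbf RM\to M$ induces quasi-isomorphisms on $\Hom_+$ in both variables, so it is invertible in $\Rep(G)$.

(2) Let $f_e\colon M'_e\to M_e$ be homotopy equivalences. Choose $\rho'(g)$ and the component $f(g)$ one generator at a time. At each step the obstruction lies in the cone of composition with $f_{\tar(g)}$, which is acyclic.

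(3) The algebra \eqref{eq:vertex} of a straight bivalent vertex is a resolution of a single invertible arrow; see \cite[Proposition 14]{EL} and \cite[Section 2.2]{ABS}. This holds over every field, hence over $\ZZ$ and over $\KK$. The subdivided DGA is a semi-free extension of that algebra, and setting the arrow equal to $1$ recovers $A(G)$.

(4) Killing the other objects of $A(G)$ gives $A(G')$, and the complexes \eqref{eq:hom} agree. Now use (2).

(5) By (2) we may replace the acyclic complexes by zero. Then \eqref{eq:vertex} for a full turn gives a contraction in the first case, and mutually inverse maps in the second.
\end{proof}

Let $F^a\subset\Hom_+(M,N)$, for $a\ge0$, consist of the elements supported on generators of length at least $a$; edge components have length $0$. This \emph{action filtration} is complete. No operation $m_k$ decreases total length.

\subsection{Test curves}
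Fix a graph $G\subset V$, a representation $N$ of $G$, and a chart. A \emph{test function} is a $C^1$, piecewise smooth function $h$ such that $K_h=j^1h$ lies in the chart and $G\cup K_h$ is a generic graph. The curve $K_h$ may overlap $G$, and we assume that no half-edge at a vertex of $K_h$ is vertical. When several test functions are used together, their union with $G$ is assumed generic.

The curve $K_h$ has no chords. Let $M_h$ be the representation that is $\KK$ on its edges and zero elsewhere. At each vertex, the two rotations of angle less than $2\pi$ between the half-edges of $K_h$ act by $1$, and all other generators act by $0$. Put
\[
W(h)=\Hom_+(M_h,N).
\]
If $K_h$ misses $G$, then $W(h)$ is a product of shifts of the $N_{\tar(c)}$, over all chords $c$ from $K_h$ to $G$.

\begin{lemma}\label{lem:morse}
For test functions $h_0<h_1$, the complex $\Hom_+(M_{h_0},M_{h_1})$ is the Morse cochain complex of $h_1-h_0$. Let $u$ be the sum of the minima. After a universal change of sign, $m_2(u,u)=u$ for all $h_0<h_1<h_2$.
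\end{lemma}
\begin{proof}
The chords between the two curves are the critical points, with minima in degree $-1$ and maxima in degree $0$. A polygon with boundary in the chart stays in the chart, since the annulus is essential. On a polygon that contributes, $x$ has local extrema only at chords. The left and right quadrants are positive at a maximum and negative at a minimum.

For two curves, the polygons are thus the bigons between consecutive critical points. The two bigons at a maximum lie on opposite sides of the lower strand, so they have opposite signs.

For three curves, each minimum of $h_2-h_0$ is the positive corner of exactly one triangle with its other corners at minima. Indeed, at that point $(h_1-h_0)'=-(h_2-h_1)'\neq0$, and the triangle extends in opposite directions along the descending gradient lines of these two functions. All its corners are odd, so its sign is $+1$.
\end{proof}

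We write $u^*=m_2(\cdot,u)\colon W(h_1)\to W(h_0)$. These maps preserve $F^a$ and compose up to filtered homotopy.

\begin{lemma}\label{lem:thin}
Let $h_1-h_0=r+\eta f$, where $r>0$ and $f>0$ is Morse, and keep one of $h_0,h_1$ fixed as $\eta\to0$. Let $0\le a<L$, and suppose that $\phi^aK_{h_1}$ and $\phi^LK_{h_1}$ miss $G$ at $\eta=0$. Then for small $\eta>0$, the map
\[
u^*\colon F^aW(h_1)/F^L\longrightarrow F^{a+r}W(h_0)/F^{L+r}
\]
is an isomorphism of complexes.
\end{lemma}
\begin{proof}
Each side involves finitely many chords, and these correspond bijectively, say $c\leftrightarrow c'$. Filter both sides by the limits of the lengths as $\eta\to0$. On the associated graded complexes, $u^*$ counts polygons of area $O(\eta)$.

By Lemma~\ref{lem:finite} these polygons lie in a fixed finite part of the diagram. The only regions of that diagram whose area tends to zero lie in the thin strip between the two curves. The strip is a chain of bigons, and the strand of $G$ through $c$ and $c'$ cuts one of them in two. Exactly one of the two halves has a corner at a minimum. It contributes $c\mapsto\pm c'$, and there are no other contributions.
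\end{proof}

The size of $\eta$ depends on $L$. The next lemma removes this dependence.

\begin{lemma}\label{lem:interleave}
Let $h_0<h_1<h_0+r$ and $a\ge0$. Suppose that $\phi^sK_{h_0}$ and $\phi^sK_{h_1}$ miss $G$ for $|s-a|\le r$. Then $u^*\colon F^aW(h_1)\to F^aW(h_0)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Put $H_i^L=H^*(F^aW(h_i)/F^L)$. For large generic $L$, choose $\eta$ small and set
\[
h^+=h_0+r+\eta f>h_1,\qquad h^-=h_1-r-\eta f<h_0.
\]
By hypothesis $F^aW(h_0)=F^{a+r}W(h_0)$, and likewise for $h^-$.

By Lemma~\ref{lem:thin}, the composite $W(h^+)\to W(h_1)\to W(h_0)$ induces, up to an isomorphism of the source, the projection $H_0^{L+r}\to H_0^L$. So this projection factors through $u^*\colon H_1^L\to H_0^L$. In the same way, the composite $W(h_1)\to W(h_0)\to W(h^-)$ shows that the projection $H_1^L\to H_1^{L-r}$ factors through $u^*$.

Hence $u^*$ is a pro-isomorphism of the towers $\{H_i^L\}_L$. Completeness and the Milnor sequence finish the proof.
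\end{proof}

\begin{lemma}\label{lem:push}
For every test function $h$ there are test functions $h^-<h$, arbitrarily $C^1$-close to $h$, for which $u^*\colon W(h)\to W(h^-)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We may assume $K=K_h\subset G$. Take $h^-=h-\eta f$, where $f>0$ is increasing at every vertex of $K$ and has one maximum $\mathsf x_e$ and one minimum $\mathsf y_e$ on each edge $e$ of $K$. Let $a>0$ be shorter than every chord from $K$. For small $\eta$, Lemma~\ref{lem:interleave} shows that $u^*$ is a quasi-isomorphism on $F^a$. It remains to treat the quotients by $F^a$.

Consider a vertex of $K$. Number its half-edges counterclockwise, starting with the left half-edge $0$ of $K$, and let $d$ be the right half-edge of $K$. The curve $K_{h^-}$ passes below the vertex and crosses the half-edges $1,\dots,d-1$ at short chords $c_1,\dots,c_{d-1}$. Let $c_d$ be the next maximum to the right. Then $W(h^-)/F^a$ has one component for each $\mathsf y_e$ and each such $c_j$.

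The complex $W(h)/F^a$ has the edge components and, at each vertex, the components on the rotations $v_j$ and $v'_j$, $j\ge1$. These start at the half-edges $0$ and $d$ respectively, and cover $j$ sectors.

The polygons that contribute to $u^*$ have small area, so they lie in the thin strip. There is exactly one for each $j\le d$. It runs from the minimum on the left of the vertex to $c_j$, with the corner $v_j$. So $u^*$ sends the edge component at $e$ to $\pm\mathsf y_e$, sends $v_j$ to $\pm c_j$ for $j\le d$, and kills the other components.

Filter the kernel by giving $v_j$ weight $j$ and $v'_j$ weight $d+j$. By \eqref{eq:vertex}, the only terms of the differential that preserve weight are the differential of $N$ and the isomorphisms from the component $v'_j$ to the component $v_{d+j}$. The latter come from the term $v'_jv_d$ of $\partial v_{d+j}$, where $v_d$ acts by $1$ on $M_h$. The graded pieces are acyclic and the filtration is complete, so the kernel is acyclic.
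\end{proof}

\begin{proposition}\label{prop:unit}
For test functions $h_0\le h_1$, the complex $\Hom_+(M_{h_0},M_{h_1})$ has no cohomology in negative degrees, and $H^0$ is free on a canonical class $u$. These classes are closed under composition and do not depend on the chart. On every common edge, the component of $u$ is $\pm1$.
\end{proposition}
\begin{proof}
Apply Lemmas~\ref{lem:push} and~\ref{lem:morse} with $N=M_{h_1}$. They give the claim on cohomology, and a unique class $u$ whose composite with $u\colon M_h\to M_{h_0}$ is $u\colon M_h\to M_{h_1}$ for every $h<h_0$. This characterization gives the composition law. It also gives independence of the chart, because for disjoint curves $u$ is, up to the universal sign, the sum of all chords of degree $-1$.

For a common edge $e$, choose $h$ so that $h_0-h$ has its unique global minimum over the interior of $e$. This point is then the shortest chord from $K_h$ to $K_{h_0}\cup K_{h_1}$. Its coefficient in the composite is, up to sign, the component $u_e$. Its coefficient in $u\colon M_h\to M_{h_1}$ is $\pm1$.
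\end{proof}

A \emph{sweep} from $h_0$ to $h_1$ is a family $h_{t,\epsilon}$, for $0\le t\le1$ and $0\le\epsilon\le\epsilon_0$, with the following properties.
\begin{itemize}
\item It is continuous in $C^1$, nondecreasing in $t$ and strictly decreasing in $\epsilon$.
\item For $i=0,1$ we have $h_{i,0}=h_i$, and $j^1h_{i,\epsilon}$ misses $G$ when $\epsilon>0$.
\item The path $t\mapsto j^1h_{t,\epsilon_0}$ meets $G$ finitely many times. At each such \emph{crossing} both curves are smooth, their projections to $P$ are transverse, and $\partial_th>0$.
\end{itemize}

\begin{proposition}\label{prop:sweep}
Given a sweep, the cone of $u^*\colon W(h_1)\to W(h_0)$ has a finite filtration, natural in $N$, with one quotient for each crossing. The quotient for a crossing on the edge $e$ is a shift of $N_e$.
\end{proposition}
\begin{proof}
The hypotheses of Lemma~\ref{lem:interleave} are $C^1$-open. We may therefore replace finitely many intermediate functions by nearby, strictly increasing test functions. On an interval where a path misses $G$, subdividing and applying that lemma with $a=0$ shows that $u^*$ is a quasi-isomorphism.

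At a crossing time, fix a small $a>0$ and compare the curves just before and just after. The lemma gives a quasi-isomorphism on $F^a$. The later curve has no chord to $G$ shorter than $a$, and the earlier curve has one for each crossing at that time. This gives the filtration for $W(h_{1,\epsilon_0})\to W(h_{0,\epsilon_0})$.

Finally, choose $h_{i,\epsilon_0}<h^-<h_{i,\epsilon}<h_i$ with $h^-$ as in Lemma~\ref{lem:push}. In the sequence
\[
W(h_i)\to W(h_{i,\epsilon})\to W(h^-)\to W(h_{i,\epsilon_0}),
\]
both composites of two consecutive maps are quasi-isomorphisms. Hence all three maps are.
\end{proof}

All of this subsection has a mirror version for right modules. There one counts chords arriving at the test curve and pushes curves upward. The polygons and the proofs are the same.

\section{Sheaf categories for Legendrian graphs}\label{sec:sheaf}

\subsection{Micro-support and triangulations}
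Let $\Sh_\Lambda(\Sigma)$ be the DG derived category of sheaves of $\KK$-modules whose micro-support at infinity lies in $\Lambda$. We impose no boundedness or finiteness. We use the following standard facts from \cite{KS,GKS}; for this generality see \cite{RS,GPS,Kuo}.
\begin{itemize}
\item Each edge has a microstalk functor $\mu_e$, which preserves limits and colimits. We normalize its shift by the Maslov potential, as in \cite[Section 5.1]{STZ}.
\item A sheaf has micro-support in a subgraph if and only if its microstalks vanish on the other edges. A micro-support has no univalent vertex.
\item Compactly supported contact isotopies induce equivalences that preserve microstalks and local systems.
\item (Microlocal Morse lemma.) Sections over an increasing family of open sets do not change while the outward conormals avoid the micro-support. At a transverse crossing they change by the microstalk.
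\end{itemize}

Let $\cS$ be a geodesic triangulation of $\Sigma_0$, lifted to $X$. The union $G_\cS=\bigcup_\sigma N^*\bar\sigma$ is a Legendrian graph. Its edges are the two conormals of each edge of $\cS$, and arcs of the fibres over the vertices of $\cS$. The category $\Sh_{G_\cS}(X)$ consists of the sheaves that are locally constant on each open simplex.

Let $\omega_\sigma$ be the dualizing complex of the closed simplex $\bar\sigma$, that is, the costandard object of $\sigma$. These objects are compact generators, and
\begin{equation}\label{eq:poset}
\Hom(\omega_\sigma,\omega_\rho)\simeq
\begin{cases}\KK&\text{if }\sigma\le\rho,\\0&\text{otherwise,}\end{cases}
\end{equation}
with the composition of the face poset; see \cite[Lemma 2.3.2]{Nad}. Thus a colimit-preserving functor out of $\Sh_{G_\cS}(X)$ is the same as a functor out of the poset $\cS$.

After one global shift, $\mu_e\omega_\sigma$ is $\KK$ if $e\subset N^*\bar\sigma$ and zero otherwise. The maps in \eqref{eq:poset} induce isomorphisms between the nonzero values.

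For a face $\sigma<\tau$ of codimension one, put $F_{\sigma\tau}=\Cone(\omega_\sigma\to\omega_\tau)$. Since $\Hom(\omega_\sigma,\cdot)$ is the costalk at a point of $\sigma$, the right orthogonal of the $F_{\sigma\tau}$ is $\Loc$. So they are compact generators of ${}^\perp\Loc\simeq\Sh_{G_\cS}(X)/\Loc$.

\subsection{Invariance under eye moves}
We may compose a chart with the lift of a compactly supported Hamiltonian diffeomorphism. In this way any line at a given point can be made vertical. Take a small flow box in such coordinates, in which $\Lambda$ projects injectively to $P$ and has no vertical half-edge.

\begin{definition}
Let $f_0\le f_1$ be $C^1$, piecewise smooth functions on an interval, with equal one-jets at both ends. Suppose that $f_1-f_0$ has exactly one interior critical point, and that it is nondegenerate. Assume the following.
\begin{enumerate}
\item The arc $e=j^1f_0$ lies in $\Lambda$, and its interior contains only bivalent vertices.
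\item The arc $j^1f_1$ is either a new arc $e'$, or an initial arc of another edge of $\Lambda$ followed by a new arc $e'$. The critical point lies on $e'$, and $\Lambda''=\Lambda\cup e'$ is a Legendrian graph.
\item The cycle $O=j^1f_0\cup j^1f_1$ lies in the box. The two lobes of its projection meet the projection of the part of $\Lambda$ in the box only along $O\cap\Lambda$.
\end{enumerate}
We call $O$ an \emph{eye}. The \emph{eye move} replaces $\Lambda$ by $\Lambda'=\Lambda''\setminus\operatorname{int}e$. We give $e'$ the potential of $e$ in these coordinates.
\end{definition}

\begin{proposition}\label{prop:eye}
An eye move induces an equivalence $\Sh_\Lambda/\Loc\simeq\Sh_{\Lambda'}/\Loc$. If $\Lambda''$ is generic, it also induces an equivalence $\Rep(\Lambda)\simeq\Rep(\Lambda')$. Both equivalences carry the value on $e$ to the value on $e'$, and preserve the values on edges outside $O$.
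\end{proposition}
\begin{proof}
Let $\mathcal C$ be $\Rep(\Lambda'')$ or $\Sh_{\Lambda''}$, and write $\mu_eN$ for the value on $e$ in both cases. We first prove two claims.
\begin{itemize}
\item[(a)] The functor $\mu_e$ is corepresented by an object $Q$ supported on $O$, with $\mu_eQ=\KK$ and $\mu_{e'}Q=\KK[-1]$.
\item[(b)] The right adjoint $J$ of $\mu_{e'}$ takes values in objects supported on $O$, and $\mu_{e'}J\simeq\mathrm{id}$.
\end{itemize}
Put $f_t=f_0+t(f_1-f_0)$. By (3), for small $\epsilon>0$ the path $j^1(f_t-\epsilon)$ meets $\Lambda''$ exactly once, transversally, on $e$. Likewise $j^1(f_t+\epsilon)$ meets it exactly once, on $e'$.

For representations, work in $V$ and extend $f_0,f_1$ to test functions $h_0\le h_1$ that agree outside the interval. Let $Q$ be the fibre of $u\colon M_{h_0}\to M_{h_1}$. It is supported on $O$ by Proposition~\ref{prop:unit}, with the stated values. Proposition~\ref{prop:sweep} shows that it is the free module at $e$. Pushing down to $\Sigma$ gives (a). The mirror argument shows that the free right module at $e'$ has rank one on $O$ and vanishes elsewhere. This gives (b).

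For sheaves, a contact isotopy makes the box standard: the point $(x,y,z)$ becomes the covector $dz-y\,dx$ at $(x,z)$ in a coordinate disk. Let $Q=\KK_{\{f_0\le z<f_1\}}$. By the microlocal Morse lemma, $\Hom(Q,F)$ does not change when $Q$ is translated slightly downward, and the path $f_t-\epsilon$ then identifies it with $\mu_eF$. Similarly, the path $f_t+\epsilon$ identifies $\Gamma_c(\{f_0<z\le f_1\};F)$ with a shift of $\mu_{e'}F$. By Verdier duality, $J$ is a shift of $Q\otimes\cdot$.

Now define
\[
\mathsf LN=\Cone(Q\otimes\mu_eN\to N),\qquad
\mathsf RN'=\Cone(N'\to J\mu_{e'}N')[-1].
\]
By (a) and (b), these form an adjoint pair between the subcategories for $\Lambda$ and $\Lambda'$, and they change nothing outside $O$. The cones of the unit and the counit are therefore supported on $O\cap\Lambda$ and $O\cap\Lambda'$. These are arcs with free ends. So the cones vanish, by Lemma~\ref{lem:basic}(5) for representations and modulo $\Loc$ for sheaves. Finally, (a) gives $\mu_{e'}\mathsf LN\simeq\mu_eN$.
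\end{proof}

Call a graph \emph{polygonal} if every edge is an arc of a fibre or of the conormal of a geodesic.

\begin{lemma}\label{lem:polygonal}
Finitely many eye moves turn any Legendrian graph into a polygonal graph.
\end{lemma}
\begin{proof}
The tangent lines of the fibres and of the conormals of geodesics cut each contact plane into four quadrants. In all our moves, $f_1'-f_0'$ increases, then decreases through zero, and then increases again. Such a move turns the half-edges at both of its ends counterclockwise. By making the first lobe tiny, we can make the second lobe long and as thin as we like.

\emph{Step 1.} At a vertex of valency at least four, two consecutive half-edges make an angle less than $\pi$. Choose coordinates in which both point to the right. A move of the second kind in (2) slides the lower one along the upper one. This lowers the valency and creates a trivalent vertex. Repeat until all valencies are at most three.

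\emph{Step 2.} A move with a tiny first lobe turns a half-edge through any empty sector of angle less than $\pi$. It creates only a nearly straight bivalent vertex. Use such moves to place the half-edges at every vertex in the interiors of different quadrants.

\emph{Step 3.} Cut the edges into short arcs. On each arc, take $f_1''-f_0''$ equal to $\delta$, $-\delta$ and $\delta$ on the first quarter, the middle half and the last quarter. By compactness we can choose the arcs, and a small $\delta$ for each, so that the new arcs are never tangent to a side of a quadrant. The conclusion of Step 2 still holds, also at the new vertices.

\emph{Step 4.} The front of each edge is now a smooth arc with nowhere vanishing curvature. Cut it into short arcs again. Each has two polygonal substitutes with the same ends. One is its geodesic secant, with a fibre arc at each end. The other consists of its two tangent segments, with a fibre arc at their corner.

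Choose coordinates whose vertical line avoids the closed quadrant of the arc. Each substitute is then a one-jet $j^1f_1$, and the graph of $f_1'$ runs alternately along the two sides of the quadrant. The two substitutes have opposite patterns, so one of them is an eye move. It turns each end to the counterclockwise side of its quadrant. Distinct half-edges therefore remain distinct.
\end{proof}

\section{Representations are sheaves}\label{sec:main}

\subsection{Local calculation for a triangulation}
Let $\cS$ be a geodesic triangulation in which no two edges meet at a right angle. Take it so fine that each simplex, with its neighbours, lies near the centre of the ball of a chart. In particular, the geodesic triangles that occur below have at most one angle $\ge\pi/2$.

Let $\sigma<\tau$ be a face of codimension one, and let $w$ be the vertex of $\tau$ not in $\sigma$. Let $q_t$, $0\le t\le1$, run along the geodesic from a point $q_0$ of the open simplex $\sigma$ to $w$. Let $C_t$ be the convex hull of $\bar\sigma$ and $q_t$, so that $C_0=\bar\sigma$ and $C_1=\bar\tau$.

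\begin{lemma}\label{lem:normals}
For small $\epsilon>0$, the chords of length $\epsilon$ from $G_\cS$ to the curves $N^*C_t$ are exactly the perpendiculars of length $\epsilon$ to a point $q_t$, with $t$ small, from a vertex or edge $S\ge\sigma$.
\end{lemma}
\begin{proof}
Such a chord leaves a vertex or edge $S$ orthogonally, and arrives at a point $q\in C_t$ in an outward normal direction. Let $\gamma$ be the geodesic through $q$ perpendicular to the chord. Then $C_t$ lies on the near side of $\gamma$. The simplex $\bar S$ lies strictly on the near side, since otherwise there would be a small triangle with two right angles. So the face $E=C_t\cap\gamma$ of $C_t$ contains $q$ and misses $\bar S$.

Consider a sequence of such chords with $\epsilon\to0$ and $S$ fixed. A face of $\sigma$ that misses $\bar S$ has positive distance from it. Hence $t>0$ and $q_t\in E$. It follows that $w$ is not strictly on the near side of $\gamma$, so $w\notin\bar S$. Therefore $\bar S\cap\bar\tau$ is a face of $\sigma$, and it contains the limit of $q$.

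Either $E=\{q_t\}$, or $E=[p,q_t]$ for a vertex $p$ of $\sigma$ that is not in $\bar S$. For $t>0$ the set $E$ meets $\bar\sigma$ at most in $p$, and the limit of $q$ is not $p$. So $t\to0$, and the limit of $q$ lies in the open simplex $\sigma$. This gives $\sigma\le S$, which rules out the second alternative.

Conversely, a short perpendicular from $S\ge\sigma$ to $q_t$ is an outward normal of $C_t$, because $\bar\sigma\subset\bar S$ lies strictly on its near side.
\end{proof}

Let $\psi$ be a $C^\infty$-small contactomorphism of $S^*\Sigma_0$ for which $G=\psi(G_\cS)$ is generic. We identify the edges of $G$ with those of $G_\cS$.

The curves $\psi\phi^{-\epsilon}(N^*C_t)$ are still one-jets in a chart. Their monotonicity in $t$ and $\epsilon$ is preserved, since the sign of a Legendrian isotopy is a contact invariant. In particular, the curves $K_\sigma=\psi(N^*\bar\sigma)\subset G$ come from test functions, with $h_\sigma\le h_\rho$ for $\sigma\le\rho$. We write $M_\sigma$ for the corresponding representations.

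By Lemma~\ref{lem:normals}, the family $\psi\phi^{-\epsilon}(N^*C_t)$ is a sweep from $h_\sigma$ to $h_\tau$. The crossings are transverse because short perpendiculars have no focal points. They avoid the vertices of $G$ because there are no right angles. They are as follows.
\begin{itemize}
\item[(A)] If $\sigma$ is an edge, there is one crossing. It lies on the conormal of $\sigma$ that points into $\tau$.
\item[(B)] If $\sigma$ is a vertex, there is one crossing on its fibre, in the direction of $\tau$. The other crossings lie on conormals of edges.
\item[(C)] For any simplex $\rho$, exactly one crossing lies on $K_\rho$ if $\sigma\le\rho$ and $\tau\not\le\rho$, and none otherwise. Indeed, such a crossing is the unique shortest path from the convex set $\bar\rho$ to a point $q_t\notin\bar\rho$.
\end{itemize}

\begin{proposition}\label{prop:tri}
There is a $\pi_1\Sigma_0$-equivariant equivalence $\Psi\colon\Sh_{G_\cS}(X)/\Loc\to\Rep(G)$, where $G$ is regarded as a graph in $V$. It satisfies $(\Psi F)_e\simeq\mu_eF$.
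\end{proposition}
\begin{proof}
\emph{Construction.} Functorial semi-free resolutions give a DG model of $\Rep(G)$ on which $\pi_1\Sigma_0$ acts strictly. Let $\mathcal O$ be the DG category whose objects are the simplices, with morphisms $\tau_{\le0}\Hom(M_\sigma,M_\rho)$ for $\sigma\le\rho$ and zero otherwise. By Proposition~\ref{prop:unit}, the functor $\mathcal O\to H^0\mathcal O$ is an equivalence, and the classes $u$ identify $H^0\mathcal O$ with the linearized face poset. All of this is invariant under deck transformations. By \eqref{eq:poset} we obtain an equivariant colimit-preserving functor $\Psi$ on $\Sh_{G_\cS}(X)$ with $\Psi\omega_\sigma=M_\sigma$.

\emph{Microstalks.} Fix an edge $e$. The two functors $\sigma\mapsto(M_\sigma)_e$ and $\sigma\mapsto\mu_e\omega_\sigma$ equal $\KK$ when $e\subset K_\sigma$, and vanish otherwise. Their maps between nonzero values are isomorphisms, by Proposition~\ref{prop:unit} for the first one. The simplices with $e\subset K_\sigma$ have a least element, so the two functors are isomorphic. Hence $(\Psi F)_e\simeq\mu_eF$ naturally in $F$, and $\Psi$ kills $\Loc$.

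It remains to show that the objects $\Psi F_{\sigma\tau}$ are compact generators, and that $\Psi$ is fully faithful on the $F_{\sigma\tau}$.

\emph{Compactness.} By Proposition~\ref{prop:sweep}, the functor $N\mapsto\Hom(\Psi F_{\sigma\tau},N)$ is a finite extension of shifts of functors $N\mapsto N_e$. So it preserves direct sums.

\emph{Generation.} Suppose that all these functors vanish on $N$. By (A), $N$ is acyclic on the conormals of all edges. By (B), it is then acyclic on one arc of each fibre. By Lemma~\ref{lem:basic}(5) it is acyclic on all arcs, so $N\simeq0$.

\emph{Full faithfulness.} By compactness it suffices to show that
\begin{equation}\label{eq:ff}
\Hom(F_{\sigma\tau},\omega_\rho)\longrightarrow\Hom(\Psi F_{\sigma\tau},M_\rho)
\end{equation}
is a quasi-isomorphism for all $\rho$. By \eqref{eq:poset} and (C), both sides vanish unless $\sigma\le\rho$ and $\tau\not\le\rho$. In that case each side is a shift of $\KK$.

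The vertex $w$ then lies outside the tangent cone of $\bar\rho$ along $\sigma$. So there is an edge $e\subset K_\sigma\cap K_\rho$ that is not in $K_\tau$. Compose \eqref{eq:ff} with evaluation on $e$. The result is the map
\[
\Hom(F_{\sigma\tau},\omega_\rho)\to\Hom(\mu_eF_{\sigma\tau},\mu_e\omega_\rho),
\]
which is an isomorphism because $\mu_e\omega_\sigma\to\mu_e\omega_\rho$ is one. Thus \eqref{eq:ff} is a split injection between shifts of $\KK$, and hence a quasi-isomorphism.
\end{proof}

\subsection{Representations are sheaves}

\begin{theorem}\label{thm:main}
For every generic Legendrian graph $\Lambda\subset S^*\Sigma$ with a Maslov potential, there is an $A_\infty$-equivalence $\Rep(\Lambda)\simeq\Sh_\Lambda(\Sigma)/\Loc(\Sigma)$ that identifies $M_e$ with the microstalk along $e$. It restricts to an equivalence between $\Aug(\Lambda)$ and the objects all of whose microstalks are $\KK$.
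\end{theorem}
\begin{proof}
Replacing $\Lambda$ by $\phi^r\Lambda$ changes neither side. So we may assume that its vertices have distinct base points in $\Sigma_0$. Apply Lemma~\ref{lem:polygonal} to the image of $\Lambda$ in $S^*\Sigma_0$, and lift the moves to $S^*\Sigma$. We obtain a polygonal graph $\Lambda'$.

Extend the front of $\Lambda'$ to a fine geodesic triangulation $\cS$ of $\Sigma_0$. Then the preimage of $\Lambda'$ in $V$ is a $\Gamma$-invariant subgraph of $G_\cS$. We choose the cut points and the additional edges generically. Then $\cS$ has no right angles, and the finite set $Y\subset\Lambda$ of points where new arcs are attached contains no end of a chord of the image of $\Lambda$.

The points of $Y$ lie on distinct non-closed orbits. So we can choose a generic small contactomorphism $\psi$ among those that fix $Y$, and apply it to $G_\cS$ and to all the new arcs. This makes $\psi(G_\cS)$ and the graph $\Lambda''$ of every move generic. The moves remain eye moves, and they now lead from $\Lambda$ to $\psi(\Lambda')$. Proposition~\ref{prop:eye} gives
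\[
\Rep(\Lambda)\simeq\Rep(\psi\Lambda'),\qquad
\Sh_\Lambda(\Sigma)/\Loc\simeq\Sh_{\Lambda'}(\Sigma)/\Loc .
\]

The equivalence of Proposition~\ref{prop:tri} preserves microstalks. By Lemma~\ref{lem:basic}(4), it restricts to a $\Gamma$-equivariant equivalence for the preimage of $\Lambda'$. Now take homotopy fixed points of $\Gamma$.

On one side this gives $\Rep(\psi\Lambda')$, since $\Gamma$ acts freely on the edges. On the other side, the quotient by $\Loc$ is the right orthogonal of $\Loc$. A sheaf on $\Sigma$ is right orthogonal to $\Loc(\Sigma)$ exactly when its pullback to $X$ has no derived global sections. So the fixed points are $\Sh_{\Lambda'}(\Sigma)/\Loc$.

At every step the values on corresponding edges agree. The last assertion follows from Lemma~\ref{lem:basic}(2).
\end{proof}

Since the sheaf category does not involve the metric, we obtain the following.

\begin{corollary}
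Up to $A_\infty$-equivalence, $\Rep(\Lambda)$ and $\Aug(\Lambda)$ are independent of the admissible metric and invariant under contact isotopy.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Shrink $\Lambda$ by a contact dilation and place it in a small flow box of $S^*X$, where $\Sigma=X$ is the hyperbolic plane. A small perturbation makes it generic without changing its diagram. Then $A(\Lambda)$ is the DGA of \cite{AB}. A contact isotopy takes the box to the standard embedding $(x,y,z)\mapsto(x,z;dz-y\,dx)$.

For this embedding, the global sections of a sheaf are its stalk in the unbounded region. So the right orthogonal of $\Loc$ consists of the compactly supported sheaves, and Theorem~\ref{thm:main} applies.
\end{proof}

In \cite{ABS} the modules are right modules and the embedding is the antipodal one. In rank one over a field, linear duality and Verdier duality exchange these conventions with ours. The copies near a vertex are modelled differently there, but by Theorem~\ref{thm:ABS} and Corollary~\ref{cor:plane} the two augmentation categories then agree.

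\subsection{Example}\label{sec:example}
Let $\Sigma=X/\Gamma$ be hyperbolic, and let $\Lambda$ be the fibre over a generic point $p$, with one vertex. Its chords are the geodesic loops at $p$, one chord $a_\gamma$ for each $\gamma\in\Gamma\setminus\{1\}$.

For two nearby fibres in $X$, the chord between them is the maximum of the difference of their functions, so it has degree $0$. By continuity all the $a_\gamma$ have degree $0$. No generator has negative degree, so $\partial a_\gamma=0$. Theorem~\ref{thm:main} gives
\[
\Sh_{S^*_p\Sigma}(\Sigma)/\Loc\ \simeq\ \KK\langle t^{\pm1},a_\gamma:\gamma\ne1\rangle\text{-}\mathrm{Mod}.
\]
This is a counterpart, for closed surfaces too, of the description of perverse sheaves on the plane modulo local systems in \cite{GMV}.

If $\Gamma$ is trivial, the skyscraper sheaf has endomorphisms $\KK$, whereas its augmentation has endomorphisms $H^*(S^1)$. This is the discrepancy noted in \cite{CNS}, and it shows that the quotient by $\Loc$ is needed.

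If $\Sigma$ is closed and $\KK=\mathbb F_2$, the values of an augmentation on the $a_\gamma$ are arbitrary, and distinct augmentations are not isomorphic. So there are uncountably many isomorphism classes. There are only countably many isomorphism classes of sheaves with perfect stalks that are constructible for a given finite triangulation. Thus most augmentations are represented only by sheaves with infinite stalks.

\end{document}
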